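# A Short Proof of the Upper Bound on the Reliability Function of the Multiple-Access Channel with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heidari, Anastasopoulos and Pradhan bounded the reliability function of the discrete memoryless multiple-access channel with noiseless feedback in terms of variable-length directed information. We give a short proof of their upper bound. It rests on the potential $-\sum_w\log(1-\pi(w))$, where $\pi$ is the receiver's posterior on message pairs. This potential is within a constant of the negative logarithm of the posterior error probability. Its expected increase per channel use never exceeds the largest relative entropy between two output distributions of the channel. One stopping time then serves all three rate constraints, with no analysis of the logarithm of an entropy and no reduction to hypothesis testing. The proof needs no growth condition on the maximal code length, and it contains Burnashev's converse as a special case.

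## 1. Introduction

The reliability function describes how fast the error probability can decay with the decoding delay at a given rate. For a discrete memoryless channel with feedback and variable-length codes (VLCs), Burnashev [2] showed that it equals
$$D\Big(1-\frac RC\Big),$$
where $C$ is the capacity and $D$ is the largest relative entropy between two output distributions. Yamamoto and Itoh [9] attained this exponent with a data phase followed by a confirmation phase. Berlin, Nakiboğlu, Rimoldi and Telatar [1] found a converse with the same two phases. They stop when the posterior error probability first becomes small, and treat the remaining time as a sequential binary hypothesis test.

On a multiple-access channel (MAC), feedback can enlarge the capacity region [3], and the general description of that region is multi-letter [6]. Heidari, Anastasopoulos and Pradhan [4] carried the argument of [1] over to the MAC, using three stopping times and genie-aided receivers. They later gave an upper bound in terms of variable-length information measures [5, Theorem 3]. Its proof follows five entropy processes, joins their linear and logarithmic drifts into submartingales, and passes between the two regimes by a random change of time. This upper bound is our subject. We do not revisit the achievability results of [5].

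### 1.1 Summary of the Contributions

**A potential with a global drift bound.** We measure the receiver's confidence by $\Phi=-\sum_w\log(1-\pi(w))$. Bayes' rule and convexity show that its drift is at most $D$ at every posterior (Lemma 1), so there is no transition between regimes to control. This lemma replaces the logarithmic drift estimates, the composite submartingales and the time pruning of [5]. It also replaces the second half of the proofs in [1, 4], which partition the message set, build a sequential test for each history, and bound the error of that test.

**One stopping time.** A single finite-length converse (Theorem 2) covers both individual rates and the sum rate. The bound of [5] follows from it in a few lines.

**Relation to earlier arguments.** The threshold stopping time and the use of Fano's inequality at that time come from [1]. Lemma 2 is the standard directed information estimate, as in [6] and [5, Lemma 4]. The closest relatives of $\Phi$ known to us are posterior-weighted potentials. The average log-odds of Naghshvar, Javidi and Wigger [7] has as its drift the extrinsic Jensen–Shannon divergence, which appears as an intermediate term in Lemma 1. Yavas [10] uses a related potential in a second-order converse. We have not seen the unweighted sum $\Phi$ used for this purpose.

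### 1.2 Organization of the paper

Section 2 gives the definitions and Section 3 states the results. Section 4 discusses the shape of the bound and is not needed for its proof. Section 5 contains the complete proof, and Section 6 concludes.

## 2. Definitions and Problem Formulation

Logarithms are natural. The MAC has finite alphabets $\mathcal X_1,\mathcal X_2,\mathcal Y$, and $Q_x=Q(\cdot|x_1,x_2)$ is its output distribution under the input $x=(x_1,x_2)$. We delete outputs that no input can produce, and put
$$D=\max_{x,x'}D_{KL}(Q_x\|Q_{x'}),\qquad \lambda=\min_{x,y}Q_x(y).$$
Then $D<\infty$ if and only if $\lambda>0$. Stopping times refer to the filtration $\mathcal F_t=\sigma(Y^t)$, and they are bounded and at least $1$.

### 2.1 Variable-length information measures

Let $\mathcal P^N$ be the set of laws of $(X_1^N,X_2^N,Y^N)$ of the form
$$\prod_{r=1}^N P_{1,r}(x_{1,r}|x_1^{r-1},y^{r-1})\,P_{2,r}(x_{2,r}|x_2^{r-1},y^{r-1})\,Q(y_r|x_{1,r},x_{2,r}).$$
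For $P\in\mathcal P^N$, define the following functions of $y^{r-1}$, each computed conditionally on $Y^{r-1}=y^{r-1}$:
$$J_r^1=I(X_1^r;Y_r|X_2^r),\qquad J_r^2=I(X_2^r;Y_r|X_1^r),\qquad J_r^3=I(X_1^r,X_2^r;Y_r).$$
For a stopping time $\tau\le N$, put
$$\mathcal I_i(\tau)=\mathbb E\Big[\sum_{r=1}^{\tau}J_r^i(Y^{r-1})\Big].$$
For $i=1,2,3$ these are the variable-length directed informations $I(X_1^\tau\to Y^\tau\|X_2^\tau)$, $I(X_2^\tau\to Y^\tau\|X_1^\tau)$ and $I(X_1^\tau X_2^\tau\to Y^\tau)$ of [5].

### 2.2 Problem formulation

**Definition 1.** An $(M_1,M_2,N)$-VLC consists of

- independent messages $W_j$, uniform on $\{1,\dots,M_j\}$, for $j=1,2$;
- encoders $X_{j,t}=e_{j,t}(W_j,Y^{t-1})$ for $t\le N$;
- a stopping time $T\le N$ and an estimate $\hat W$ of $W=(W_1,W_2)$ computed from $Y^T$.

Given the messages and the past, $Y_t$ has law $Q(\cdot|X_{1,t},X_{2,t})$. The error probability is $P_e=\mathbb P(\hat W\ne W)$.

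We write $W_3=W$, $M_3=M_1M_2$ and $R_3=R_1+R_2$.

Every VLC induces a law in $\mathcal P^N$. Indeed, let $a_{j,r}$ be the fraction of messages of user $j$ that produce $x_j^r$ in response to $y^{r-1}$, with $a_{j,0}=1$. The induced law is $a_{1,N}a_{2,N}\prod_rQ(y_r|x_{1,r},x_{2,r})$, so we may take $P_{j,r}=a_{j,r}/a_{j,r-1}$.

**Definition 2.** The triple $(E,R_1,R_2)$ is achievable if some sequence of VLCs has $M_1,M_2\to\infty$ and
$$\liminf\frac{\log(1/P_e)}{\mathbb E[T]}\ge E,\qquad \liminf\frac{\log M_j}{\mathbb E[T]}\ge R_j,\quad j=1,2.$$
The reliability function $E(R_1,R_2)$ is the supremum of such $E$.

In [5], $N$ must also grow at most polynomially. Dropping that condition can only increase $E(R_1,R_2)$.

## 3. Main Results

For $P\in\mathcal P^N$ and $j=1,2$, let $\bar Q^j_r=P_{Y_r|X_{j,r},Y^{r-1}}$, and define
$$D_r^j(y^{r-1})=\max_{x_j}\max_{x'}D_{KL}\big(\bar Q_r^j(\cdot|x_j,y^{r-1})\,\big\|\,Q_{x'}\big),\qquad D_r^3=D.$$
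Here $x_j$ ranges over the inputs that are possible given $y^{r-1}$, and $x'$ ranges over all input pairs. In [5] the second argument may also be averaged over the other user's input. By convexity this gives the same maximum. Convexity also gives $0\le D_r^i\le D$.

For stopping times $T_i\le T\le N$ with $\mathbb E[T_i]<\mathbb E[T]$, put
$$I^i=\frac{\mathcal I_i(T_i)}{\mathbb E[T_i]},\qquad D^i=\frac1{\mathbb E[T-T_i]}\,\mathbb E\Big[\sum_{r=T_i+1}^TD_r^i(Y^{r-1})\Big].$$
We read $R_i/I^i$ as $0$ when $R_i=0$.

**Theorem 1** ([5, Theorem 3]). *Suppose that $D<\infty$. Then $E(R_1,R_2)\le\max\{0,E^{ub}(R_1,R_2)\}$, where*
$$E^{ub}(R_1,R_2)=\sup_{N,\;P\in\mathcal P^N}\ \sup_{T,T_1,T_2,T_3}\ \min_{i\in\{1,2,3\}}D^i\Big(1-\frac{R_i}{I^i}\Big).$$

The maximum with $0$ is implicit in [5], since the exponent $0$ is achievable at every rate. The printed statement starts the sum in $D^i$ at $r=T_i$. This adds a nonnegative term, so Theorem 1 implies that version. The proof in [5] also uses $\lambda>0$, in its Lemma 5. We discuss $D=\infty$ in Remark 1.

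We deduce Theorem 1 from a statement about a single code.

**Theorem 2.** *Suppose that $D<\infty$, and let $\kappa=2+1/\lambda$. For every VLC with $M_3\ge2$ and every $\delta\in(0,\frac12)$, there is a stopping time $\tau\le T$ such that*
$$\mathcal I_i(\tau)\ge(1-\delta-P_e)\log M_i-\log2,\qquad i=1,2,3,\tag{1}$$
$$D\,\mathbb E[T-\tau]\ge\log\frac{\delta}{P_e}-\kappa.\tag{2}$$

For a point-to-point channel of capacity $C>0$, take $|\mathcal X_2|=M_2=1$. Then $\mathcal I_1(\tau)\le C\,\mathbb E[\tau]$, and we obtain Burnashev's converse in the form
$$\mathbb E[T]\ge\frac{(1-\delta-P_e)\log M_1-\log 2}{C}+\frac{\log(\delta/P_e)-\kappa}{D}.\tag{3}$$

## 4. On the Shape and Tightness of the Bound

The proof of Theorem 1 uses the freedom to choose $P$ and $T$ in the supremum. This freedom is only a convenience, because the bound also holds along the codes themselves.

**Proposition 1.** *Suppose that $D<\infty$ and that a sequence of VLCs achieves $(E,R_1,R_2)$ with $E>0$. For each code, compute $I^i$ and $D^i$ from its own law and decoding time, with $T_1=T_2=T_3=\tau$ as constructed in Section 5.3 for $\delta=1/\mathbb E[T]$. Then*
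$$\liminf\ \min_iD^i\Big(1-\frac{R_i}{I^i}\Big)\ge E.$$

The proof is in Appendix A. Next, let $\rho$ be the infimum of $\max_iR_i/I^i$ over all $N$, all $P\in\mathcal P^N$ and all stopping times $T_1,T_2,T_3\le N$.

**Proposition 2.** *If $\rho<1$, then $E^{ub}(R_1,R_2)=D(1-\rho)$.*

Thus $E^{ub}$ coincides with the two-phase bound of [5, Corollary 1]. Appendix B proves this proposition and the claims in the following example and remark.

**Example 1.** Consider two parallel channels with capacities $C_j>0$ and maximal relative entropies $d_j<\infty$, and let $R_j<C_j$. Proposition 2 gives $E^{ub}=(d_1+d_2)\min_j(1-R_j/C_j)$. Example 2 of [5] evaluates the bound as the smaller quantity $\min_jd_j(1-R_j/C_j)$. The difference arises because the second argument of $D_r^j$ may change both inputs. The smaller quantity is nevertheless a valid converse [4], and it too follows from Theorem 2.

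**Remark 1.** Theorem 1 remains true for $D=\infty$ whenever $\rho\ne1$. At $\rho=1$ the expression $D(1-\rho)$ has the form $\infty\cdot0$, and we make no claim.

## 5. Analysis and Proof Techniques

The only fact about stopping times that we use is a telescoping identity. If $Z_t$ is adapted and $\sigma\le\tau$ are stopping times, with $\sigma=0$ allowed, then
$$\mathbb E[Z_\tau-Z_\sigma]=\mathbb E\Big[\sum_{r=\sigma+1}^{\tau}\mathbb E[Z_r-Z_{r-1}|\mathcal F_{r-1}]\Big].\tag{4}$$
It holds because the event $\{\sigma<r\le\tau\}$ belongs to $\mathcal F_{r-1}$.

### 5.1 Analysis of the drift of the potential

Assume that $\lambda>0$, and fix a VLC with $M_3\ge2$. For each message pair $w$, let $\pi_t(w)=\mathbb P(W=w|Y^t)$, which lies in $(0,1)$. Define
$$\epsilon_t=1-\max_w\pi_t(w),\qquad \Phi_t=\sum_w\log\frac1{1-\pi_t(w)}.$$

**Lemma 1.** *For $0\le t\le N$ and $1\le r\le N$,*

1. $\log(1/\epsilon_t)\le\Phi_t\le\log(1/\epsilon_t)+2$;
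2. $\Phi_r-\Phi_{r-1}\le1/\lambda$;
3. $\mathbb E[\Phi_r-\Phi_{r-1}|\mathcal F_{r-1}]\le D$.

*Proof.* A most likely message contributes $\log(1/\epsilon_t)$ to $\Phi_t$. Every other message has $\pi_t(w)\le\frac12$, and so contributes between $0$ and $2\pi_t(w)$. This proves part 1.

Fix $Y^{r-1}$ and write $\pi=\pi_{r-1}$. Let $p$ be the conditional law of $Y_r$. Let $q_w$ and $\bar q_w$ be its laws when we condition further on $W=w$ and on $W\ne w$, respectively. Then $q_w$ is one of the $Q_x$, the law $\bar q_w$ is a mixture of the $Q_x$, and
$$p=\pi(w)q_w+(1-\pi(w))\bar q_w.\tag{5}$$
Bayes' rule for the event $W\ne w$ reads
$$\log\frac1{1-\pi_r(w)}-\log\frac1{1-\pi(w)}=\log\frac{p(Y_r)}{\bar q_w(Y_r)}.\tag{6}$$
By (5), the right side is at most $\log(1+\pi(w)/\lambda)\le\pi(w)/\lambda$. Summing over $w$ proves part 2.

By (5) and the convexity of relative entropy in each argument, the conditional mean of (6) satisfies
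$$D_{KL}(p\|\bar q_w)\le\pi(w)\,D_{KL}(q_w\|\bar q_w)\le\pi(w)\,D.$$
Summing over $w$ proves part 3. ∎

### 5.2 Analysis of the entropy of the messages

**Lemma 2.** *For every MAC, every VLC and every stopping time $\tau\le N$,*
$$\log M_i\le\mathcal I_i(\tau)+H(W_i|Y^\tau),\qquad i=1,2,3.$$

*Proof.* Let $Z_t$ be $H(W_1|W_2,Y^t=y^t)$ evaluated at $y^t=Y^t$. Then $Z_0=\log M_1$ and $\mathbb E[Z_\tau]\le H(W_1|Y^\tau)$. Conditionally on $Y^{r-1}=y^{r-1}$, the expected decrease of $Z$ at time $r$ is
$$H(Y_r|W_2)-H(Y_r|W_1,W_2)\le H(Y_r|X_2^r)-H(Y_r|X_1^r,X_2^r)=J_r^1.$$
Here we used that $X_2^r$ is a function of $W_2$, and that both subtracted terms equal $H(Y_r|X_{1,r},X_{2,r})$. Now (4) gives the case $i=1$, and $i=2$ is symmetric. For $i=3$, take $Z_t=H(W|Y^t=y^t)$, whose expected decrease is $H(Y_r)-H(Y_r|W)=J_r^3$. ∎

### 5.3 Proof of Theorem 2

Let
$$\tau=\min\{t:\ \epsilon_t\le\delta\ \text{ or }\ t=T\}.$$
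Since $\epsilon_0\ge\frac12>\delta$, we have $\tau\ge1$ and $\epsilon_{\tau-1}>\delta$. Also $\mathbb E[\epsilon_T]\le P_e$, because guessing a most likely message minimizes the error probability.

By the definition of $\tau$, we have $\epsilon_\tau\le\delta+\epsilon_T$. Hence the most likely pair $\tilde W$ at time $\tau$, and each of its components, is wrong with probability at most $\delta+P_e$. Fano's inequality gives
$$H(W_i|Y^\tau)\le\log2+(\delta+P_e)\log M_i,$$
and (1) follows from Lemma 2.

Parts 1 and 2 of Lemma 1 give
$$\Phi_\tau\le\Phi_{\tau-1}+\frac1\lambda\le\log\frac1\delta+\kappa.\tag{7}$$
Part 1 and Jensen's inequality give
$$\mathbb E[\Phi_T]\ge\mathbb E\Big[\log\frac1{\epsilon_T}\Big]\ge\log\frac1{P_e}.$$
Part 3 and (4) give $\mathbb E[\Phi_T-\Phi_\tau]\le D\,\mathbb E[T-\tau]$. Together these three inequalities prove (2). ∎

### 5.4 Connection to the error exponent

**Lemma 3.** *Let $P\in\mathcal P^N$, and let $T_1,T_2,T_3\le N$ be stopping times with $\theta=\max_iR_i/I^i<1$. Then $E^{ub}(R_1,R_2)\ge D(1-\theta)$.*

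*Proof.* Choose $x^*$ and $x'$ with $D_{KL}(Q_{x^*}\|Q_{x'})=D$. Extend $P$ by $L$ channel uses with the constant input $x^*$, and take $T=N+L$. The quantities $I^i$ do not change. For $r>N$ we have $\bar Q^j_r(\cdot|x_j^*,y^{r-1})=Q_{x^*}$, so $D_r^i=D$ for every $i$. Therefore $D^i\ge DL/(N+L)$. Let $L\to\infty$. ∎

*Proof of Theorem 1.* Take a sequence of VLCs that achieves $(E,R_1,R_2)$ with $E>0$, and write $n=\mathbb E[T]$. Since $n\ge1$, eventually $P_e\le\exp(-E/2)$. Lemma 2 at time $T$ and Fano's inequality give
$$(1-P_e)\log M_3-\log2\le\mathcal I_3(T)\le n\log|\mathcal Y|.$$
As $M_3\to\infty$, it follows that $n\to\infty$, and hence that $P_e\to0$.

Apply Theorem 2 with $\delta=1/n$. Put $T_1=T_2=T_3=\tau$ and $\gamma=\mathbb E[\tau]/n$. By (1), we have $\mathcal I_i(\tau)\ge(1-o(1))\,nR_i$. Since $I^i=\mathcal I_i(\tau)/(\gamma n)$, this gives
$$\theta=\max_i\frac{R_i}{I^i}\le\gamma+o(1).\tag{8}$$
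Dividing (2) by $n$ gives $D(1-\gamma)\ge E-o(1)$. Hence $D(1-\theta)\ge E-o(1)$, and in particular $\theta<1$ eventually. Lemma 3 now yields $E^{ub}(R_1,R_2)\ge E$. ∎

## 6. Conclusion

The upper bound of [5] follows from two one-step estimates, joined at a single stopping time. Before that time, the message entropies fall no faster than the directed informations allow. After it, the potential $\Phi$ must climb to about $\log(1/P_e)$, and it gains at most $D$ per channel use on average.

## Appendix A. Proof of Proposition 1

We keep the notation of Section 5 and retain only the term of $\Phi$ indexed by $\tilde W$. This compares the true output law with the law given that the tentative decision is wrong, an idea close to the converses in [1, 8].

For $t\ge\tau$, let $\phi_t=-\log(1-\pi_t(\tilde W))\ge0$. On the event $\{\tau<r\le T\}$, the pair $\tilde W$ is determined by $Y^{r-1}$. By (6), the conditional mean of $\phi_r-\phi_{r-1}$ on this event is $D_{KL}(p\|\bar q_{\tilde W})$.

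For $j=1,2$, the law $p$ is a mixture of the laws $\bar Q_r^j(\cdot|x_j,Y^{r-1})$. Both $p$ and $\bar q_{\tilde W}$ are mixtures of the $Q_x$. By convexity, the conditional mean is at most $D_r^i$ for each $i=1,2,3$. Telescoping as in (4), and using $\phi_\tau\le\Phi_\tau$ and (7), we get
$$\mathbb E\Big[\sum_{r=\tau+1}^TD_r^i(Y^{r-1})\Big]\ge\mathbb E[\phi_T]-\log\frac1\delta-\kappa.$$

The event $A=\{\tilde W=\hat W\}$ has probability $a\ge1-\delta-2P_e$, which tends to $1$. Moreover,
$$\mathbb E\big[\mathbf 1_A(1-\pi_T(\tilde W))\big]\le\mathbb E[1-\pi_T(\hat W)]=P_e.$$
Jensen's inequality, applied conditionally on $A$, gives $\mathbb E[\phi_T]\ge a\log(a/P_e)$. Dividing by $n$, we find that $\gamma<1$ eventually and that $D^i(1-\gamma)\ge E-o(1)$. Since $0\le D^i\le D$, inequality (8) completes the proof. ∎

## Appendix B. Proofs of the Remaining Claims of Section 4

*Proposition 2.* Lemma 3, whose proof also covers $D=\infty$, gives $E^{ub}\ge D(1-\rho)$. Conversely, for any choice in the supremum, some $i$ has $R_i/I^i\ge\rho$. Since $0\le D^i\le D$, the term with that index is at most $D(1-\rho)$. ∎

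*Example 1.* Here $D=d_1+d_2$ and $J_r^j\le C_j$. Independent capacity-achieving inputs give $(I^1,I^2,I^3)=(C_1,C_2,C_1+C_2)$. Hence $\rho=\max_jR_j/C_j$, which gives the value of $E^{ub}$.

For the smaller bound, condition a VLC on $W_2=w_2$. This gives a VLC with $M_2=1$, whose error probability $P_e(w_2)$ averages to at most $P_e$. All the laws $q_w$ in Lemma 1 now share the same second input, so part 3 holds with $d_1$ in place of $D$. Thus (3) holds for $\mathbb E[T|W_2=w_2]$, with $C_1$, $d_1$ and $P_e(w_2)$ in place of $C$, $D$ and $P_e$.

The right side of (3) is convex and decreasing in the error probability. Averaging over $w_2$ therefore gives the same inequality for $\mathbb E[T]$ and $P_e$. Along a sequence achieving $E>0$, take $\delta=1/n$ and divide by $n$ to obtain $1\ge R_1/C_1+E/d_1$. The second user is symmetric. ∎

*Remark 1.* Let $D=\infty$. If $\rho<1$, then $E^{ub}=\infty$ by Proposition 2, and there is nothing to prove. If some $E>0$ is achievable, then $P_e\to0$ as in the proof of Theorem 1. Lemma 2 and Fano's inequality with $T_i=T$ then give $R_i/I^i\le1+o(1)$, so $\rho\le1$. Hence $E(R_1,R_2)=0$ when $\rho>1$. ∎
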